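\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Navier--Stokes equations with L\'evy noise and no damping]{Bounded energy and stationary solutions for the undamped Navier--Stokes equations with L\'evy noise in unbounded 3D domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Navier--Stokes equations with additive L\'evy noise are studied in $\R^3$ and in the half-space, with no damping term. Suppose that a scale-invariant intensity of the forcing is small, that the jumps have a sixth moment, and that the Stokes system has a stationary solution of finite mean energy. We prove that the mean energy of every Leray martingale solution is then bounded uniformly in time, and that a stationary martingale solution of finite mean energy exists. For bounded jumps the condition on the Stokes system is necessary. We also construct martingale solutions in uniformly $C^{1,1}$ domains for jump noises that supply infinite energy in finite time. Both results come from a convex Lyapunov functional of the dyadic energies which is dissipative for velocities of any size.
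\end{abstract}

\maketitle

\section{Introduction}

Let $\cO\subset\R^3$ be a domain, which may be unbounded. This paper concerns the system
\[
du=[\Delta u-(u\cdot\nabla)u-\nabla p+f]\,dt+G\,dW(t)+\int_H h\,\tilde\eta(dt,dh),
\]
with $\operatorname{div}u=0$ and $u|_{\partial\cO}=0$. Here $H$ is the space of solenoidal fields of finite energy, with norm $|\cdot|$, and $f\in H$ is a steady force. The process $W$ is a cylindrical Wiener process and $\tilde\eta$ is a compensated Poisson random measure with intensity $\nu$. In terms of the Stokes operator $A$, the convection term $B$ and the L\'evy process $L$ formed by the two noises, the system reads
\begin{equation}\label{NS}
du+[Au+B(u)]\,dt=f\,dt+dL .
\end{equation}

Motyl \cite{Mo} constructed martingale solutions of such equations on finite time intervals, in any smooth domain and with multiplicative coefficients. The proof rests on the energy balance, which leaves two questions unanswered.

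The first is whether the flow has a statistically steady state of finite energy. Without damping and without the Poincar\'e inequality, the energy balance allows $\E|u(t)|^2$ to grow linearly in time. Weak noise does not reduce the problem to small data theory, since a nonzero L\'evy noise has arbitrarily large fluctuations. By Leray's estimates \cite{Le}, a flow of energy $E$ is only known to become small after a time of order $E^2$. During that time a noise of power $\varepsilon$ supplies the energy $\varepsilon E^2$, which exceeds $E$ when $E$ is large.

The second question is whether the condition $\int|h|^2\nu(dh)<\infty$, which the energy balance requires, is needed for existence.

To describe our results, put
\begin{align*}
\kappa_*&=\|A^{-1/4}G\|_{\HS}^2+\int_H\big(|A^{-1/4}h|^2+|h|^4\big)\,\nu(dh)+|A^{-3/4}f|^2,\\
\cE_*&=\|A^{-1/2}G\|_{\HS}^2+\int_H\big(|A^{-1/2}h|^2+|h|^6\big)\,\nu(dh)+|A^{-1}f|^2 .
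\end{align*}
The number $\kappa_*$ is invariant under the Navier--Stokes scaling. Apart from the term $|h|^6$, the number $\cE_*$ is comparable to the mean energy of the stationary solution of the Stokes system. We prove the following, under somewhat weaker hypotheses.
\begin{itemize}
\item[(a)] Let $\cO$ be $\R^3$ or a half-space. If $\kappa_*$ is below an absolute constant and $\cE_*<\infty$, then every Leray martingale solution with $\E|u(0)|^2<\infty$ satisfies
\[
\limsup_{t\to\infty}\E|u(t)|^2\le C\cE_* ,
\]
and there is a stationary martingale solution with $\E|u(t)|^2\le C\cE_*$.
\item[(b)] In these domains, if $\kappa_*<\infty$ and the jumps are bounded, then $\cE_*<\infty$ is necessary for the mean energy to stay bounded.
\item[(c)] In every uniformly $C^{1,1}$ domain, $\kappa_*<\infty$ suffices for the existence of a martingale solution. This covers noises with $\int|h|^2\nu(dh)=\infty$ whose jumps have unbounded Reynolds numbers.
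\end{itemize}

The proofs use one Lyapunov functional. We split the energy among the dyadic lengths $\ell_j=2^j$ and imagine carrying it from the smallest length towards the largest. At $\ell_j$ it pays a toll, which is most of the amount carried when this is small compared with $\ell_j$, and is never more than $c\ell_j$. The functional is a weighted sum of the tolls. Its dissipation absorbs the nonlinear term for velocities of any size. It also shows that a large eddy can capture energy supplied at a small length only by dissipating more than it gains.

Stationary solutions in bounded domains were constructed by Flandoli and G\k{a}tarek \cite{FG} and, for L\'evy noise, by Dong, Li and Zhai \cite{DLZ}. For additive noise in unbounded domains, the finite-energy results known to us assume either the Poincar\'e inequality \cite{BL,BMO} or a damping term \cite{BD,BF,NZ}. The closest is that of Brze\'zniak and Ferrario \cite{BF}, on the damped equations in $\R^3$. To our knowledge (a) is new already for a single Brownian motion of arbitrarily small amplitude. Its deterministic counterpart is the theory of small steady states and their stability \cite{BS,BBIS}.

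Global martingale solutions with jumps in three dimensions are obtained in \cite{DZ,Mo,BKMR} under a second moment condition in $H$. Rougher noise has been treated by subtracting the stochastic convolution, in \cite{BF} for Gaussian noise and in \cite{ZBL} for jumps in the plane. That method needs $L^4$ bounds on the convolution, which $\kappa_*$ does not control.

Time-dependent frequency weights go back to the Fourier splitting of Schonbek \cite{Sch} and Wiegner \cite{Wi}; see \cite{BM} for its spectral form. The toll rule is a smoothed version of Lindley's queueing recursion \cite{Li}, run in the length variable.

We do not remove the smallness condition in (a). Without it, we know of no uniform energy bound even for a steady force and no noise. We make no claim about uniqueness.

Section 2 fixes the notation. Section 3 contains the deterministic estimates for the functional and a compactness criterion. The assumptions and notions of solution are given in Section 4. The theorems are stated and proved in Section 5, with two proofs deferred to the appendices.

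\section{Functional setting}

\subsection{Basic definitions}
Let $H$ and $V$ be the closures, in $L^2$ and $H^1$, of the smooth divergence-free fields with compact support in $\cO$. We write $(\cdot,\cdot)$ for the scalar product of $H$, and $\|u\|=\|\nabla u\|_{L^2}$. The Stokes operator $A$ is the nonnegative self-adjoint operator in $H$ with $D(A^{1/2})=V$ and $|A^{1/2}u|=\|u\|$. It is injective \cite{So}.

For $s\ge0$ let $H_s=D((I+A)^{s/2})$, with norm $|v|_s=|(I+A)^{s/2}v|$. Put $U=H_3$, so that $U\subset V\subset H\subset V'\subset U'$. Fields are extended by zero outside $\cO$. By interpolation and the Sobolev inequality,
\begin{equation}\label{emb}
H_{1/4}\subset H^{1/4}(\R^3)\subset L^{12/5}(\R^3).
\end{equation}

\subsection{Spectral projections}
The geometry of $\cO$ enters only through the estimate
\begin{equation}\label{grad}
\|\nabla e^{-tA}v\|_{L^\infty}\le Mt^{-5/4}|v|,\qquad v\in H .
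\end{equation}
We say that $\cO$ satisfies $(D_1)$ if \eqref{grad} holds for $0<t\le1$, and $(D_\infty)$ if it holds for all $t>0$. Unless stated otherwise, $C$ denotes constants depending only on $M$.

\begin{lemma}\label{dom}
Domains of uniform $C^{1,1}$ type satisfy $(D_1)$. The whole space and the half-space satisfy $(D_\infty)$.
\end{lemma}

The proof is in Appendix A. From now on $(D_1)$ is assumed. We call an integer $j$ \emph{allowed} if $j\le0$ or if $(D_\infty)$ holds. For $j\in\Z$ put
\[
\ell_j=2^j,\qquad \Pi_j=\mathbf 1_{[0,\ell_j^{-2}]}(A),\qquad \Delta_j=\Pi_j-\Pi_{j+1}.
\]
Thus $\Pi_j$ retains the lengths larger than $\ell_j$, and $\sum_j\Delta_j=I$. These projections extend to bounded maps from $U'$ to $U$.

\begin{lemma}\label{bern}
If $j$ is allowed and $v=\Pi_jv$, then
\[
\|\nabla v\|_{L^\infty}\le C\ell_j^{-5/2}|v|,\qquad
\|v\|_{L^{12}}+\|\nabla v\|_{L^{12/5}}\le C\ell_j^{-5/4}|v| .
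\]
Moreover, $\|\nabla v\|_{L^\infty}\le C|v|_3$ for all $v\in U$.
\end{lemma}

\begin{proof}
For the first bound, apply \eqref{grad} with $t=\ell_j^2$ to $e^{tA}v$. Interpolating with $\|v\|\le\ell_j^{-1}|v|$ bounds $\nabla v$ in $L^{12/5}$, and the Sobolev inequality then bounds $v$ in $L^{12}$. For the last claim, apply the first bound to each term of $v=\Pi_0v+\sum_{j<0}\Delta_jv$.
\end{proof}

\subsection{The form $b$}
The form $b(u,v,w)=\int_\cO(u\cdot\nabla v)\cdot w\,dx$ is continuous on $V^3$, where it satisfies $b(u,v,w)=-b(u,w,v)$. For $u\in H$ and $v\in U$ we set $\langle B(u),v\rangle=-b(u,v,u)$. By Lemma \ref{bern},
\begin{equation}\label{B}
|B(u)|_{U'}\le C|u|^2 .
\end{equation}

\section{A Lyapunov functional and a compactness criterion}

\subsection{The functional}
Fix integers $N<J$ with $J$ allowed, a number $c\in(0,1]$, and weights with
\[
0<w_j\le w_{j+1}\le 6w_j .
\]
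In this section $C$ does not depend on $N$, $J$, $c$ or the weights, and indices run over $\{N,\dots,J\}$. Define the orthogonal blocks
\[
Q_N=I-\Pi_{N+1},\qquad Q_j=\Delta_j\quad(N<j<J),\qquad Q_J=\Pi_J,
\]
and write $u_j=Q_ju$. Put
\[
\tau_j=c\ell_j,\qquad \varphi_j(s)=s-\frac78\,\frac{\tau_js}{\tau_j+s}.
\]
Given $a=(a_N,\dots,a_J)$ with $a_j\ge0$, define the amounts carried $S_j$ and the tolls $\theta_j$ by
\begin{gather*}
S_N=a_N,\qquad S_{j+1}=a_{j+1}+\varphi_j(S_j),\\
\theta_j=S_j-\varphi_j(S_j)\quad(j<J),\qquad \theta_J=S_J .
\end{gather*}
The functional is
\[
\Phi(a)=\sum_jw_j\theta_j,\qquad \Psi(u)=\Phi(|u_N|^2,\dots,|u_J|^2).
\]
We use the notation
\begin{gather*}
E_j=\sum_{i\le j}a_i,\qquad r_j=\frac{\tau_j}{\tau_j+S_j},\qquad p_j=\varphi_j'(S_j)=1-\tfrac78r_j^2,\\
m_j=\frac{\partial\Phi}{\partial a_j},\qquad n_j=(m_j-4w_j)_+,\qquad \cD=\sum_jm_j\ell_j^{-2}a_j .
\end{gather*}
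When $u\in H$ is given, these are evaluated at $a_j=|u_j|^2$, and we put $\hat u=\sum_jm_ju_j$. The gradient of $\Psi$ is $2\hat u$.

For $j<J$ we have
\begin{equation}\label{elem}
\theta_j=\tfrac78r_jS_j\le\tau_j,\qquad \tfrac18\le p_j<1,\qquad 0<\varphi_j''(S_j)\le 2r_j^3/\tau_j .
\end{equation}
By induction $E_j=S_j+\sum_{i<j}\theta_i$. As $\sum_{i<j}\tau_i\le\tau_j$, it follows that
\begin{equation}\label{rE}
r_jE_j\le\tau_j .
\end{equation}
It also follows that $\sum_j\theta_j=\sum_ja_j$. Hence
\begin{equation}\label{size}
w_Ja_J\le\Phi(a)\le w_J\sum_ja_j ,
\end{equation}
and $\Psi(u)=|u|^2$ if all the weights equal $1$. Summation by parts gives
\begin{equation}\label{parts}
\Phi(a)=\sum_jw_ja_j+\sum_{j<J}(w_{j+1}-w_j)\varphi_j(S_j).
\end{equation}
So $\Phi$ is smooth near the closed orthant, and is convex and increasing on it. Differentiating,
\begin{equation}\label{mform}
m_j=w_j+\sum_{k=j}^{J-1}(w_{k+1}-w_k)\,p_j\cdots p_k .
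\end{equation}
Equivalently, $m_J=w_J$ and $m_j=(1-p_j)w_j+p_jm_{j+1}$. Therefore
\begin{equation}\label{mono}
w_j\le m_j\le m_{j+1}\le w_J,\qquad p_jm_{j+1}\le m_j,\qquad m_{j+1}-m_j\le r_j^2m_{j+1}.
\end{equation}

The multiplier $m_j$ can be far larger than $w_j$. The next lemma shows that this is always paid for by dissipation.

\begin{lemma}\label{key}
We have
\[
\sum_j\ell_j^{-2}w_j\theta_j\le\sum_j\ell_j^{-2}m_jS_j\le\frac43\cD,\qquad \sum_j\frac{n_j}{\ell_j}\le\frac{29}{c}\cD .
\]
\end{lemma}

\begin{proof}
Since $\varphi_j$ is convex and vanishes at $0$, we have $\varphi_j(S_j)\le p_jS_j$. By \eqref{mono}, $m_{j+1}S_{j+1}\le m_{j+1}a_{j+1}+m_jS_j$. So $m_jS_j\le\sum_{i\le j}m_ia_i$. Summing against $\ell_j^{-2}$ gives the first claim.

Next, $p_j-\frac18=\frac78(1-r_j^2)\le2S_j/\tau_j$. Also $m_{j+1}\le8m_j$ and $m_{j+1}\le n_{j+1}+24w_j$. Hence, for $j<J$,
\[
m_j\le w_j+\tfrac18m_{j+1}+(p_j-\tfrac18)m_{j+1}\le4w_j+\tfrac18n_{j+1}+16m_jS_j/\tau_j ,
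\]
which gives
\[
\frac{n_j}{\ell_j}\le\frac14\,\frac{n_{j+1}}{\ell_{j+1}}+\frac{16}{c}\,\ell_j^{-2}m_jS_j .
\]
Sum over $j<J$, and use $n_J=0$ and the first claim.
\end{proof}

\subsection{The nonlinear term}
The following bound involves no restriction on the size of $u$.

\begin{lemma}\label{flux}
There is $C_1=C_1(M)$ such that $|b(u,u,\hat u)|\le C_1\sqrt c\,\cD$ for all $u\in V$.
\end{lemma}

\begin{proof}
For $j<J$ let $y=\Pi_{j+1}u$ and $z=u-y$, so that $|z|^2=E_j$. Put
\[
g_j=\sum_{i>j}2^{-(i-j)/4}\ell_i^{-1}|u_i| .
\]
By Lemma \ref{bern}, $\|\nabla y\|_{L^\infty}\le C\ell_j^{-3/2}g_j$ and $\|y\|_{L^{12}}+\|\nabla y\|_{L^{12/5}}\le C\ell_j^{-1/4}g_j$. By antisymmetry and H\"older's inequality,
\[
|b(u,u,y)|=|b(z,y,z)+b(y,y,z)|\le C\big(\ell_j^{-3/2}g_jE_j+\ell_j^{-1/2}g_j^2E_j^{1/2}\big).
\]
Now $\hat u=m_Nu+\sum_{j<J}(m_{j+1}-m_j)\Pi_{j+1}u$ and $b(u,u,u)=0$. So \eqref{mono} and \eqref{rE} give
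\[
|b(u,u,\hat u)|\le C\big(I_1^{1/2}I_2^{1/2}+\sqrt c\,I_1\big),
\]
where
\[
I_1=\sum_{j<J}m_{j+1}g_j^2,\qquad I_2=\sum_{j<J}m_{j+1}\ell_j^{-3}(r_jE_j)^2 .
\]
By the Cauchy--Schwarz inequality and the monotonicity of $m_j$,
\[
I_1\le C\sum_{j}\sum_{i>j}2^{-(i-j)/4}m_i\ell_i^{-2}a_i\le C\cD .
\]

It remains to show that $I_2\le Cc\cD$. We use $m_{j+1}\le n_{j+1}+24w_j$. By \eqref{rE} and Lemma \ref{key}, the terms with $n_{j+1}$ contribute at most $c^2\sum_jn_{j+1}/\ell_j\le58c\cD$. For the other terms, \eqref{elem} gives $r_jE_j\le\frac87\sum_{i\le j}\theta_i$, and
\[
\Big(\sum_{i\le j}\theta_i\Big)^2\le2\sum_{i\le j}\theta_i\sum_{k\le i}\theta_k\le4c\sum_{i\le j}\ell_i\theta_i .
\]
Since $w_j\ell_j^{-3}\le(3/4)^{j-i}w_i\ell_i^{-3}$ for $j\ge i$, we conclude that
\[
\sum_{j<J}w_j\ell_j^{-3}(r_jE_j)^2\le Cc\sum_i\ell_i^{-2}w_i\theta_i\le Cc\cD .\qedhere
\]
\end{proof}

\subsection{Increments}
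For $h\in H$ let $k(h)$ be the least $k\in\{N,\dots,J\}$ with $|h|^2\le\tau_k$. Let $k(h)=J$ if there is none.

\begin{lemma}\label{incr}
Let $u,h\in H$ and $k(h)\le k\le J$. Then
\begin{gather}
\Psi''(u)[h,h]\le C\sum_im_i(u)|h_i|^2,\label{hess}\\
\Psi(u+h)-\Psi(u)-2(\hat u,h)\le C\sum_im_{i\vee k}(u)|h_i|^2 .\label{jump}
\end{gather}
\end{lemma}

\begin{proof}
Evaluate all quantities at $u+sh$, $0\le s\le1$, and let a dot denote $d/ds$. Put $P_{ij}=p_i\cdots p_{j-1}$, with $P_{jj}=1$. Then
\begin{equation}\label{Sdot}
|\dot S_j|=\Big|\sum_{i\le j}P_{ij}\dot a_i\Big|\le2\sum_{i\le j}P_{ij}a_i^{1/2}|h_i| .
\end{equation}
Differentiate \eqref{parts} twice and use \eqref{mform}. This gives
\begin{equation}\label{dd}
\ddot\Psi=2\sum_im_i|h_i|^2+\sum_{j<J}(m_{j+1}-w_j)\varphi_j''(S_j)\dot S_j^2 .
\end{equation}
By \eqref{mono}, $m_{j+1}P_{ij}^2\le8m_jP_{ij}\le8m_i$. Also $\sum_{i\le j}a_iE_i^{-1/2}\le2E_j^{1/2}$, terms with $E_i=0$ being omitted. So the Cauchy--Schwarz inequality, used as in the proof of Hardy's inequality, yields
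\[
m_{j+1}\dot S_j^2\le64E_j^{1/2}\sum_{i\le j}E_i^{1/2}m_i|h_i|^2 .
\]
For $j\ge i$, \eqref{elem} and \eqref{rE} give
\[
\varphi_j''(S_j)E_j^{1/2}E_i^{1/2}\le2r_j(E_i/\tau_j)^{1/2}\le2\min\{(E_i/\tau_j)^{1/2},(\tau_j/E_i)^{1/2}\}.
\]
The sum of the right side over $j$ is bounded by an absolute constant. Inserting these bounds in \eqref{dd}, we obtain
\begin{equation}\label{dd2}
\ddot\Psi\le C\sum_im_i(u+sh)|h_i|^2 .
\end{equation}
At $s=0$ this is \eqref{hess}.

Suppose that $k<J$, so that $|h|^2\le\tau_k$. By \eqref{Sdot}, $|\dot S_j|\le2E_j^{1/2}|h|$. Hence, for $k\le j<J$,
\[
|\dot p_j|/p_j\le8\varphi_j''(S_j)|\dot S_j|\le32|h|\tau_j^{-1/2}\le32\cdot2^{-(j-k)/2}.
\]
So for indices at least $k$, each product in \eqref{mform} changes by at most a bounded factor as $s$ varies. Thus
\[
m_i(u+sh)\le m_{i\vee k}(u+sh)\le Cm_{i\vee k}(u).
\]
This also holds for $k=J$, because $m_J$ is constant. Now \eqref{jump} follows from \eqref{dd2} and Taylor's formula.
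\end{proof}

\subsection{Deterministic compactness criterion}
Let $X=L^2(\cO,(1+|x|)^{-1}dx;\R^3)$, and fix a dense sequence $(v_i)$ in $U$.

\begin{lemma}\label{comp}
Let $\mathcal K$ be bounded in $L^2(0,T;H_{1/4})$. If the set $\{(u(\cdot),v_i):u\in\mathcal K\}$ is relatively compact in $L^2(0,T)$ for each $i$, then $\mathcal K$ is relatively compact in $L^2(0,T;X)$.
\end{lemma}

\begin{proof}
By \eqref{emb}, Rellich's theorem and the decay of the weight, $H_{1/4}$ embeds compactly in $X$. Therefore, for each $\delta>0$ there is $n$ with
\[
\|v\|_X\le\delta|v|_{1/4}+n\sum_{i\le n}|(v,v_i)|,\qquad v\in H_{1/4}.
\]
Indeed, otherwise some sequence of unit vectors of $X$ would converge weakly to $0$ in $H_{1/4}$. By this inequality, a sequence in $\mathcal K$ all of whose coordinates converge in $L^2(0,T)$ is Cauchy in $L^2(0,T;X)$. A diagonal argument ends the proof.
\end{proof}

\section{Stochastic Navier--Stokes equations with L\'evy noise}

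\subsection{The noise and its power spectrum}
Let $f\in H$. Let $W$ be a cylindrical Wiener process on a separable Hilbert space, and $G$ a Hilbert--Schmidt operator from that space into $V'$. Let $\eta$ be an independent Poisson random measure with intensity $dt\,\nu(dh)$, where $\nu$ is a $\sigma$-finite measure on $H\setminus\{0\}$. For $j\in\Z$ define
\begin{align*}
q_j&=\|\Delta_jG\|_{\HS}^2+\int_H|\Delta_jh|^2\,\nu(dh),\\
\sigma_j&=q_j+\ell_j^2|\Delta_jf|^2+\int_{\{\ell_{j-1}<|h|^2\le\ell_j\}}|h|^2\,\nu(dh),
\end{align*}
where Hilbert--Schmidt norms are taken with values in $H$. The number $\sigma_j$ is the power supplied at length $\ell_j$. A jump $h$ is counted at its own lengths, and once more at the length $|h|^2$, where an eddy of the same energy has Reynolds number one. Put
\[
\varepsilon=\sum_jq_j,\qquad\kappa=\sup_j\ell_j\sigma_j,\qquad\cE=\sum_j\ell_j^2\sigma_j .
\]
In the notation of the Introduction, $\sum_j\ell_j\sigma_j\le2\kappa_*$ and $\cE_*/16\le\cE\le4\cE_*$.

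\subsection{Statement of the problem}
The constant $\kappa_0=\kappa_0(M)>0$ is fixed in the proof of Lemma \ref{apriori}.

\medskip\noindent\textbf{Assumptions.}
\begin{itemize}
\item[(A.1)] All $\sigma_j$ are finite, $\sum_{j\ge0}\sigma_j<\infty$, and $\limsup_{j\to-\infty}\ell_j\sigma_j<\kappa_0$.
\item[(A.2)] $\kappa<\kappa_0$ and $\cE<\infty$.
\end{itemize}
\medskip

Assumption (A.1) follows from (A.2), and also from $\kappa_*<\infty$. Under (A.1) we have $\sum_j\min(1,\ell_j^2)q_j<\infty$. Hence
\begin{equation}\label{L}
L(t)=GW(t)+\int_0^t\!\!\int_Hh\,\tilde\eta(ds,dh)
\end{equation}
is a square integrable L\'evy martingale in $V'$; see \cite{PZ}. If $\varepsilon<\infty$, it is one in $H$, and $[L]$ denotes its scalar quadratic variation.

\begin{definition}
A \emph{martingale solution} of \eqref{NS} consists of a filtered probability space satisfying the usual conditions and two adapted c\`adl\`ag processes:
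\begin{itemize}
\item a $V'$-valued process $L$ with the law of \eqref{L}, whose increments are independent of the past;
\item a $U'$-valued process $u$ with $u(0)\in H$ and paths in $L^2_\loc([0,\infty);H)$.
\end{itemize}
Almost surely, for all $t\ge0$, they must satisfy
\begin{equation}\label{weak}
u(t)=u(0)+\int_0^t[f-Au-B(u)]\,ds+L(t)\qquad\text{in }U' .
\end{equation}
The solution is \emph{stationary} if $u$ is a stationary process.
\end{definition}

\begin{definition}
Let $\varepsilon<\infty$. A martingale solution is a \emph{Leray solution} if its paths lie in $L^\infty_\loc([0,\infty);H)\cap L^2_\loc([0,\infty);V)$ and, almost surely, $|u(t)|^2=e(t)$ for almost all $t$. Here
\begin{equation}\label{energy}
e(t)=|u(0)|^2+2\int_0^t[(f,u)-\|u\|^2]\,ds+2\int_0^t(u(s-),dL)+[L]_t-K(t),
\end{equation}
for some adapted nondecreasing c\`adl\`ag process $K$ with $K(0)=0$.
\end{definition}

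This is the pathwise form of the strong energy inequality; compare \cite{Ro}. We neither use nor claim that the solutions constructed below satisfy it.

\begin{example}
Suppose $0\in\cO$. Let $h$ be smooth, divergence-free and compactly supported, with $|h|=1$. Take $f=0$, $G=0$ and, for large $k_0$,
\[
\nu=\sum_{k\ge k_0}2^{3k/2}\delta_{h^k},\qquad h^k(x)=2^{5k/2}h(4^kx).
\]
Then $|h^k|^2=2^{-k}$ and $|A^{-1/2}h^k|\le C\|h^k\|_{L^{6/5}}\le C_h4^{-k}|h^k|$. So $\kappa_*$ and $\cE_*$ are finite, and (A.2) holds if $k_0$ is large enough. Yet $\int|h|^2\nu(dh)=\infty$, so the squared $H$-norms of the jumps have an infinite sum on every time interval. The scale-invariant norms $\|h^k\|_{L^3}$ grow like $2^{k/2}$.
\end{example}

\section{Existence of solutions and of stationary solutions}

\begin{theorem}\label{exist}
Assume $(D_1)$ and (A.1). For every $u_0\in H$ there is a martingale solution with $u(0)=u_0$ such that, for all $T>0$,
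\[
\sup_{t\le T}\E|u(t)|^2+\E\int_0^T|u|_{1/4}^2\,dt<\infty .
\]
\end{theorem}

For $v\in H$ put
\[
R_t(v)=|(I+tA)^{-5/8}v|^2+|v|^2(1+t|v|^{-4})^{-5/4},
\]
with $R_t(0)=0$. Then $R_t(v)\le2|v|^2$, and $R_t(v)\to0$ as $t\to\infty$.

\begin{theorem}\label{main}
Assume $(D_\infty)$ and (A.2).
\begin{itemize}
\item[(a)] The solution in Theorem \ref{exist} can be chosen so that
\begin{equation}\label{unif}
\E|u(t)|^2\le C\big(\cE+\E R_t(u(0))\big),\qquad t\ge0 .
\end{equation}
\item[(b)] If $\varepsilon<\infty$, then every Leray solution with $\E|u(0)|^2<\infty$ satisfies \eqref{unif}.
\item[(c)] There is a stationary martingale solution with $\E|u(t)|^2\le C\cE$. If $\nu=0$ and $\cE>0$, it satisfies $\E\exp(|u(t)|^2/8\cE)\le C$. If $\varepsilon<\infty$, its paths lie in $L^\infty_\loc([0,\infty);H)\cap L^2_\loc([0,\infty);V)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{nec}
Assume $(D_\infty)$ and (A.1), and let $\nu$ have bounded support in $H$. If some martingale solution satisfies $\sup_{t\ge0}\E|u(t)|^2<\infty$, then $\cE<\infty$.
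\end{theorem}

Theorem \ref{nec} is proved in Appendix B.

\subsection{Galerkin approximation and a priori estimates}
For $N<0$ consider, in the Hilbert space $\Pi_NH$, the equation
\begin{equation}\label{gal}
du^N+[Au^N+\Pi_NB(u^N)]\,dt=\Pi_Nf\,dt+\Pi_N\,dL .
\end{equation}
The process $z=\Pi_NL$ is c\`adl\`ag in this space, and $y=u^N-z$ solves an ordinary differential equation with a locally Lipschitz right side. Since
\[
|b(u^N,u^N,y)|=|b(u^N,z,u^N)|\le C_N|z||u^N|^2,
\]
Gronwall's lemma excludes blow-up. So \eqref{gal} has a unique global adapted solution. Below, $u^N$ denotes the one with $u^N(0)=\Pi_Nu_0$. It satisfies \eqref{energy} with $e=|u^N|^2$, $K=0$, and $\Pi_NL$ in place of $L$.

We now let the weights depend on time. Functions $w_j\in C^1([0,T])$, $j\in\Z$, are called \emph{admissible} if
\[
0<w_j\le w_{j+1}\le\min(1,6w_j),\qquad w_j'\le\tfrac1{16}\ell_j^{-2}w_j .
\]
We write $\Phi_t$ and $\Psi_t$ for the corresponding functionals. From now on $c=2^{-\beta}$, where $\beta=\beta(M)$ is a positive integer with $2C_1\sqrt c\le1/16$.

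\begin{lemma}\label{apriori}
Assume (A.1). Let $J$ be allowed, let $\ell_j\sigma_j\le\kappa_0$ for all $j\le J$, and let $N<\min(J,0)$. Consider either of the following cases.
\begin{itemize}
\item[(i)] $u=u^N$ and $\delta_N=0$.
\item[(ii)] $u$ is a Leray solution with $\E|u(0)|^2<\infty$, and $\delta_N=\sum_{j<N}q_j+\ell_N^2|f|^2$ satisfies $\ell_N\delta_N\le\kappa_0$.
\end{itemize}
Then, for all admissible weights,
\begin{multline}\label{est}
\E\Psi_T(u(T))+\frac14\E\int_0^T\cD\,dt\\
\le e^{T/\ell_J^2}\Big(\E\Psi_0(u(0))+C\int_0^T\sum_{j\in\Z}w_{j\wedge J}\,\sigma_j\,dt+CT\delta_N\Big).
\end{multline}
\end{lemma}

\begin{proof}
Let $P=\Pi_N$ in case (i) and $P=I$ in case (ii).

\emph{Step 1: the power of each block.} For $N\le j\le J$ put
\[
s_j=\|Q_jPG\|_{\HS}^2+\int|Q_jPh|^2\nu(dh)+\ell_j^2|Q_jPf|^2+\mathbf 1_{j>N}\int_{\{k(h)=j\}}|h|^2\nu(dh).
\]
Since $\tau_j=\ell_{j-\beta}$, we have
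\[
s_N\le\sigma_N+\delta_N,\qquad s_j\le\sigma_j+\sigma_{j-\beta}\quad(N<j<J),\qquad s_J\le2\sum_{i\ge J-\beta}\sigma_i .
\]
In particular $\ell_js_j\le2\kappa_0/c$ for $j<J$. Recall that $m_j\le4w_j+n_j$, $n_J=0$ and $w_j\le6^\beta w_{j-\beta}$. So Lemma \ref{key} gives
\begin{equation}\label{capture}
\sum_jm_js_j\le C\Lambda(t)+\frac{58\kappa_0}{c^2}\cD,\qquad\text{where }\Lambda(t)=\sum_{j\in\Z}w_{j\wedge J}(t)\sigma_j+\delta_N .
\end{equation}

\emph{Step 2: the block energies.} For $j>N$, the process $u_j$ is a semimartingale in $H$. Put $a_j=|u_j|^2$ for $j>N$, and $a_N=e-\sum_{j>N}a_j$. Then $a_N=|u_N|^2$ at $t=0$ and for almost all $t$. By weak lower semicontinuity of the norm, $a_N(t)\ge|u_N(t)|^2$ and $a_N(t-)\ge|u_N(t-)|^2$ for all $t$. We have
\[
da_j=2[(f,u_j)-\|u_j\|^2-b(u,u,u_j)]\,dt+2(u_j(t-),P\,dL)+d[Q_jPL]-\mathbf 1_{j=N}\,dK .
\]
For $j>N$ this is It\^o's formula. For $j=N$ it follows by subtraction from \eqref{energy}, because $b(u,u,u)=0$.

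\emph{Step 3: It\^o's formula for $\Phi_t(a(t))$.} This is a smooth function of finitely many real semimartingales. It is increasing in $a_N$, so both the continuous part and the jumps of $K$ contribute nonpositive terms. We estimate the others.

By Lemma \ref{key}, $\partial_t\Phi_t\le\cD/12$. Since $\|u_j\|^2\ge\frac14\ell_j^{-2}|u_j|^2$ for $j<J$, \eqref{size} gives, for almost all $t$,
\[
2\sum_jm_j\|u_j\|^2\ge\tfrac12\cD-\ell_J^{-2}\Phi_t .
\]
By Lemma \ref{flux}, $2|b(u,u,\hat u)|\le\cD/16$. By Young's inequality, $2(f,\hat u)\le\cD/32+32\sum_jm_js_j$. The It\^o correction of the Wiener part is $\frac12\sum_n\Psi_t''(u)[PGe_n,PGe_n]$, where $(e_n)$ is an orthonormal basis. By \eqref{hess} it is at most $C\sum_jm_js_j$.

Apart from the local martingale $2\int(\hat u(t-),P\,dL)$, a jump $h$ of $L$ at time $t$ contributes at most
\[
\Gamma(t,h)=\Phi_t(a(t-)+\xi)-\Phi_t(a(t-))-2(\hat u(t-),Ph).
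\]
Here $\xi_j=|u_j(t-)+Q_jPh|^2-|u_j(t-)|^2$, and the multipliers in $\hat u(t-)$ are evaluated at $a(t-)$. The function $\Gamma$ is predictable, and it is nonnegative by convexity. For almost all $t$ it equals the left side of \eqref{jump} for the increment $Ph$. Using \eqref{jump} with $k=k(h)\ge k(Ph)$, we get
\[
\int\Gamma(t,h)\,\nu(dh)\le C\sum_jm_js_j .
\]
The right side is bounded, since $m_j\le1$. So the compensated sum of these contributions is a martingale.

\emph{Step 4: conclusion.} Let $C_2=C_2(M)$ be the total coefficient of $\sum_jm_js_j$ in Step 3. Fix $\kappa_0$ by $58C_2\kappa_0/c^2=1/16$. Since $\frac1{12}+\frac1{16}+\frac1{32}+\frac1{16}<\frac14$, we obtain from \eqref{capture}
\begin{equation}\label{diff}
d\Phi_t+\tfrac14\cD\,dt\le(\ell_J^{-2}\Phi_t+C\Lambda)\,dt+d\cM ,
\end{equation}
where $\cM$ is a local martingale. Multiply by $e^{-t/\ell_J^2}$, localize, and use Fatou's lemma. As $\Psi_T(u(T))\le\Phi_T(a(T))$, this proves \eqref{est}.
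\end{proof}

\begin{lemma}\label{bounds}
\begin{itemize}
\item[(i)] Under the assumptions of Theorem \ref{exist}, for each $T$,
\[
\limsup_{N\to-\infty}\Big(\sup_{t\le T}\E|u^N(t)|^2+\E\int_0^T|u^N|_{1/4}^2\,dt\Big)<\infty .
\]
\item[(ii)] Under the assumptions of Theorem \ref{main}, in both cases of Lemma \ref{apriori},
\begin{equation}\label{uT}
\E|u(T)|^2\le C\Big(\cE+\E R_T(u(0))+(1+T\ell_N^{-2})^{-5/4}\E|u(0)|^2+T\delta_N\Big).
\end{equation}
\item[(iii)] If in addition $u_0=0$, then $\E\int_0^T|u^N|_{1/4}^2dt\le C'T$, with $C'$ independent of $N$ and $T$. If moreover $\nu=0$ and $\cE>0$, then $\E\exp(|u^N(T)|^2/8\cE)\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two families of weights,
\[
w_j^{\mathrm I}(t)=\Big(1+\frac{T-t}{20\ell_j^2}\Big)^{-5/4},\qquad w_j^{\mathrm{II}}=\min(1,\ell_j^{3/2}).
\]
Both are admissible, since $4^{5/4}<6$. For the first family, $\Psi_T(v)=|v|^2$ and $\int_0^Tw^{\mathrm I}_jdt\le80\ell_j^2$.

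(i) Fix $J\le0$ with $\ell_j\sigma_j\le\kappa_0$ for all $j\le J$. By (A.1), the series $\sum_j\ell_{j\wedge J}^2\sigma_j$ and $\sum_jw^{\mathrm{II}}_j\sigma_j$ converge. Also $\Psi_0(v)\le|v|^2$. So \eqref{est} with the first family bounds $\E|u^N(T)|^2$, locally uniformly in $T$. For the second family,
\[
|u^N|_{1/4}^2\le C\sum_j\ell_j^{-1/2}|u^N_j|^2\le C\cD,
\]
and \eqref{est} bounds the integral.

(ii) Take $J\ge0$ with $\ell_J^2\ge T$, and use the first family. The integral on the right of \eqref{est} is at most $80\cE$. It remains to bound $\Psi_0(v)$ for $v=u(0)$. By Lemma \ref{key}, $m_j\le4w_j$ at $a=0$. So \eqref{jump}, applied at the origin with $k=k(v)$, gives
\[
\Psi_0(v)\le C\Big(\sum_iw_i^{\mathrm I}(0)|v_i|^2+w_k^{\mathrm I}(0)|v|^2\Big).
\]
For $i>N$ we have $A\le\ell_i^{-2}$ on the range of $Q_i$. If $k>N$, then $\ell_k<2|v|^2/c$. Hence
\[
\Psi_0(v)\le C\big(R_T(v)+w_N^{\mathrm I}(0)|v|^2\big),
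\]
and \eqref{uT} follows.

(iii) Keep this $J$. For the second family, \eqref{est} gives $\E\int_0^T\cD\,dt\le CT\sum_jw_j^{\mathrm{II}}\sigma_j$. Also $|u^N|_{1/4}^2\le C(\cD+|u^N|^2)$. Together with (ii), this proves the first claim.

Now let $\nu=0$ and use the first family. In \eqref{diff} we have $d\cM=2(\hat u,\Pi_NG\,dW)$. By the Cauchy--Schwarz inequality and $m_j\le1$,
\[
d\langle\cM\rangle\le4\Big(\sum_jm_j|u_j|\,\|Q_j\Pi_NG\|_{\HS}\Big)^2dt\le4\cE\cD\,dt .
\]
Put $\widetilde\cM=\int e^{-t/\ell_J^2}d\cM$. Then \eqref{diff} yields
\[
e^{-T/\ell_J^2}|u^N(T)|^2\le C\cE+\widetilde\cM(T)-\langle\widetilde\cM\rangle_T/16\cE .
\]
Multiply by $\lambda=1/8\cE$ and use the supermartingale $\exp(\lambda\widetilde\cM-\frac12\lambda^2\langle\widetilde\cM\rangle)$. Finally let $J\to\infty$.
\end{proof}

\subsection{Tightness and passage to the limit}

\begin{lemma}\label{limit}
Assume (A.1), and let $N_n\to-\infty$. For each $n$, let $u^{(n)}$ be an adapted solution of \eqref{gal} with $N=N_n$ on some filtered probability space, driven by a L\'evy process $L^{(n)}$ with the law of \eqref{L} and increments independent of the past. Suppose that for each $T$
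\[
\sup_n\Big(\E|u^{(n)}(0)|^2+\E\int_0^T|u^{(n)}|_{1/4}^2\,dt\Big)<\infty .
\]
Then there is a martingale solution $u$ such that, along a subsequence, $u^{(n)}\to u$ in law in $L^2_\loc([0,\infty);X)$, jointly with $(u^{(n)}(0),v_i)\to(u(0),v_i)$ for all $i$.

Moreover, let $\chi\ge0$ be continuous and nondecreasing on $[0,\infty)$, and let $\gamma$ be continuous. If
\[
\limsup_n\int_I\E\chi(|u^{(n)}(t)|^2)\,dt\le\int_I\gamma(t)\,dt
\]
for all bounded intervals $I$, then $\E\chi(|u(t)|^2)\le\gamma(t)$ for every $t$.
\end{lemma}

\begin{proof}
\emph{Step 1: tightness.} By \eqref{gal}, the coordinate $(u^{(n)},v_i)$ is the sum of three terms. The first, $\langle L^{(n)},v_i\rangle$, has a fixed law. The second, $\langle L^{(n)},\Pi_{N_n}v_i-v_i\rangle$, tends to $0$ in $L^2(\Omega\times(0,T))$. The third is bounded in $L^1(\Omega;W^{1,1}(0,T))$, by \eqref{B}. Since $W^{1,1}(0,T)$ embeds compactly in $L^2(0,T)$, each coordinate is tight in $L^2(0,T)$. By Lemma \ref{comp} and Chebyshev's inequality, $u^{(n)}$ is tight in $L^2_\loc([0,\infty);X)$.

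Consider $u^{(n)}$ jointly with $L^{(n)}$, taken in the Skorokhod space $\mathbb D([0,\infty);V')$, and with the real variables
\[
(u^{(n)}(0),v_i),\qquad |u^{(n)}(0)|,\qquad\int_0^T|u^{(n)}|_{1/4}^2dt,\qquad i,T\in\mathbb N .
\]
These form a tight sequence in a Polish space. By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and change the probability space so that it converges almost surely. Denote the limits of $u^{(n)}$ and $L^{(n)}$ by $u$ and $L$. Almost surely, $u^{(n)}$ is bounded in each $L^2(0,T;H_{1/4})$ and converges weakly to $u$ there. Also $u^{(n)}(0)$ converges weakly in $H$ to some $u_*$.

\emph{Step 2: the equation.} Let $v\in U$. We claim that $\langle B(u^{(n)}),\Pi_{N_n}v\rangle\to\langle B(u),v\rangle$ in $L^1(0,T)$, almost surely. By \eqref{B} we may replace $\Pi_{N_n}v$ by $v$. On $\{|x|<R\}$ the claim follows from strong $L^2$ convergence. The region $\{|x|\ge R\}$ contributes at most
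\[
\|\nabla v\|_{L^6(|x|\ge R)}\int_0^T\big(\|u^{(n)}\|_{L^{12/5}}^2+\|u\|_{L^{12/5}}^2\big)\,dt .
\]
This tends to $0$ as $R\to\infty$, uniformly in $n$, by \eqref{emb} and because $\nabla v\in L^2\cap L^\infty$.

The linear terms of the equation also converge, and $L^{(n)}\to L$ in $L^1(0,T;V')$. So \eqref{weak} holds for almost all $t$, with $u_*$ in place of $u(0)$. We take its right side as the c\`adl\`ag version of $u$.

For $s<t$, the increment $L^{(n)}(t)-L^{(n)}(s)$ is independent of $u^{(n)}(0)$ and the restrictions of $u^{(n)}$ and $L^{(n)}$ to $[0,s]$, taken together. This passes to the limit, since $L$ has no fixed jump times. By right continuity it persists for the usual augmentation of the filtration generated by $(u,L)$. Hence $u$ is a martingale solution.

\emph{Step 3: the bound.} The norm of $H$, extended by $+\infty$, is lower semicontinuous on $X$ and on $U'$. Fatou's lemma gives $\E\int_I\chi(|u|^2)dt\le\int_I\gamma\,dt$. By right continuity of $u$ in $U'$,
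\[
\chi(|u(t)|^2)\le\liminf_{\delta\downarrow0}\frac1\delta\int_t^{t+\delta}\chi(|u|^2)\,ds .
\]
A second use of Fatou's lemma ends the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{exist} and \ref{main}}
Theorem \ref{exist} follows by applying Lemma \ref{limit} to the processes $u^N$, using Lemma \ref{bounds}(i).

For Theorem \ref{main}(a), use \eqref{uT} in the same construction. Here $\delta_N=0$ and $R_T(\Pi_Nu_0)\le R_T(u_0)$. The remaining term in \eqref{uT} is bounded and tends to $0$ for each $T>0$. The last assertion of Lemma \ref{limit} gives \eqref{unif}.

For (b), note that $\delta_N\to0$ as $N\to-\infty$, because $\varepsilon<\infty$. So \eqref{uT} applies for all sufficiently negative $N$, and we let $N\to-\infty$. The case $t=0$ of \eqref{unif} is trivial.

For (c), take $u_0=0$ and $N_n=-n$. Let $\zeta_n$ be uniformly distributed on $[0,n]$ and independent of $L$. Put
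\[
u^{(n)}(t)=u^{N_n}(\zeta_n+t),\qquad L^{(n)}(t)=L(\zeta_n+t)-L(\zeta_n),
\]
with the filtration that these processes generate. By Lemma \ref{bounds}(ii) and (iii),
\[
\E|u^{(n)}(t)|^2\le C\cE,\qquad\E\int_0^T|u^{(n)}|_{1/4}^2\,dt\le C'T\,\frac{n+T}{n}.
\]
Lemma \ref{limit} yields a martingale solution $u$ with $\E|u(t)|^2\le C\cE$. When $\nu=0$, it also transfers the exponential bound of Lemma \ref{bounds}(iii) to $u$.

The laws of $u^{(n)}$ and $u^{(n)}(s+\cdot)$ differ by at most $2s/n$ in total variation. Time shifts are continuous on $L^2_\loc([0,\infty);X)$, so the law of $u$ on this space is shift invariant. Since $u(t)=\lim_{\delta\downarrow0}\delta^{-1}\int_t^{t+\delta}u\,ds$ in $U'$, the process $u$ is stationary.

Finally let $\varepsilon<\infty$. The energy identity for $u^{(n)}$ and the Burkholder--Davis--Gundy inequality bound
\[
\E\sup_{t\le T}|u^{(n)}(t)|^2+\E\int_0^T\|u^{(n)}\|^2dt
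\]
uniformly in $n$. The stated regularity of the paths follows by lower semicontinuity. \qed

\section{Appendix A: Proof of Lemma \ref{dom}}

In $\R^3$, the operator $e^{-tA}$ is convolution with the heat kernel, whose gradient has $L^2$ norm $Ct^{-5/4}$.

Let $\cO$ be of uniform $C^{1,1}$ type, and let constants depend on $\cO$. The resolvent estimate of Farwig, Kozono and Sohr \cite{FKS} gives, for $2\le q<\infty$,
\[
\|(I+A)^{-1}g\|_{W^{2,q}}\le C_q\big(\|g\|_{L^2}+\|g\|_{L^q}\big),\qquad g\in H\cap L^q .
\]
Let $y=e^{-tA}v$ with $0<t\le1$. Taking $q=6$ and using $V\subset L^6$, we get
\[
\|y\|_{W^{2,6}}\le C|y|_3\le Ct^{-3/2}|v| .
\]
Also $\|y\|\le t^{-1/2}|v|$. By the Gagliardo--Nirenberg inequality,
\[
\|\nabla y\|_{L^\infty}\le C\|\nabla y\|_{W^{1,6}}^{3/4}\|\nabla y\|_{L^2}^{1/4}\le Ct^{-5/4}|v| .
\]
This is $(D_1)$. The half-space is invariant under dilations, so there the estimate for $t=1$ implies the estimate for all $t>0$. \qed

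\section{Appendix B: Proof of Theorem \ref{nec}}

Let $Y=\sup_t\E|u(t)|^2$, and let $\nu$ be supported in $\{|h|\le R\}$. For $J\ge0$ put $P=\sum_{j=0}^J\Delta_j$ and
\[
Z(t)=\int_0^te^{-(t-s)A}P\,(f\,ds+dL(s)).
\]
By \eqref{weak},
\[
Z(t)=Pu(t)-e^{-tA}Pu(0)+\int_0^te^{-(t-s)A}PB(u)\,ds .
\]
Lemma \ref{bern} and duality give $|e^{-sA}\Delta_jB(u)|\le Ce^{-s/4\ell_j^2}\ell_j^{-5/2}|u|^2$. Therefore
\[
\E|Z(t)|\le2Y^{1/2}+CY\sum_{j\ge0}\ell_j^{-1/2}=:Y_1,
\]
for all $t$ and $J$. So $|\E Z|\le Y_1$, and $Z_0=Z-\E Z$ satisfies $\E|Z_0|\le2Y_1$.

Let $\rho^2=\E|Z_0|^2$. The variable $Z_0$ is centred and infinitely divisible in $H$, and its L\'evy measure $\mu$ is supported in the ball of radius $R$. If $\mathcal C$ is its covariance operator, then
\[
\E|Z_0|^4=(\operatorname{Tr}\mathcal C)^2+2\operatorname{Tr}\mathcal C^2+\int|y|^4\mu(dy)\le3\rho^4+R^2\rho^2 .
\]
By H\"older's inequality,
\[
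\rho^6\le(\E|Z_0|)^2\,\E|Z_0|^4\le4Y_1^2(3\rho^4+R^2\rho^2).
\]
So $\rho$ is bounded uniformly in $t$ and $J$. On the other hand, $A\le\ell_j^{-2}$ on the range of $\Delta_j$, and hence
\[
\lim_{t\to\infty}\rho^2\ge\frac12\sum_{j=0}^J\ell_j^2q_j,\qquad\lim_{t\to\infty}|\E Z|^2\ge\sum_{j=0}^J\ell_j^4|\Delta_jf|^2 .
\]
Both sums therefore stay bounded as $J\to\infty$. The last term in the definition of $\sigma_j$ vanishes for large $j$, and $\sum_{j<0}\ell_j^2\sigma_j<\infty$ by (A.1). Thus $\cE<\infty$. \qed

\end{document}
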